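# Non-additive security games with unequal benefits: a wider oracle equivalence and a matching hardness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Liu and Shroff proved that solving a non-additive security game is polynomially equivalent to a pseudo-Boolean optimization problem. Their theorem assumes that the attacker hits $O(1)$ targets and that both players have the same benefit function, and they asked what happens for different benefit functions. We extend the equivalence to unbounded attacks, general strategy families, non-additive costs, and two classes of general-sum non-additive games. One class allows the benefit functions to differ in one coefficient. This number is optimal unless PPAD ⊆ FP: if the players disagree only on the stand-alone values of two targets, finding a Nash equilibrium is PPAD-complete. Hardness holds even when the attacker hits at most two targets and the defender covers at most one.

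## 1. Model and results

### 1.1 Model

There are $n$ targets. The attacker chooses $A\in\mathcal A\subseteq2^{[n]}$ and the defender chooses $D\in\mathcal D\subseteq2^{[n]}$. Their payoffs are
$$B_a(A\setminus D)-C_a(A)\qquad\text{and}\qquad -B_d(A\setminus D)-C_d(D).$$

As in [1], the functions are given by their Möbius coefficients on an explicit list $S$ of nonempty sets. We assume that $S$ contains all singletons. For $U\in S$ put
$$x_U(A)=\mathbf 1[U\subseteq A],\qquad y_U(D)=\mathbf 1[U\cap D=\emptyset].$$
Up to constants, a game is specified by $\alpha,\beta,g,h\in\mathbb Q^S$:
$$u_a=\sum_U\alpha_Ux_Uy_U-g\cdot x,\qquad u_d=-\sum_U\beta_Ux_Uy_U-h\cdot y.\tag{1}$$
A function is *additive* if its coefficients are supported on singletons. For mixed strategies, (1) holds with $x\in P=\operatorname{conv}x(\mathcal A)$ and $y\in Q=\operatorname{conv}y(\mathcal D)$. Algorithms output mixed strategies as explicit lists.

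Call $(\mathcal A,\mathcal D,S)$ the *arena*. The two families are nonempty and may be given implicitly. Given $w\in\mathbb Q^S$, the *attacker oracle* maximizes $w\cdot x(A)$ over $\mathcal A$, and the *defender oracle* maximizes $w\cdot y(D)$ over $\mathcal D$.

An arena is *regular* if every $U\in S$ lies in some attack, and every target is covered by some defence and left uncovered by another.

### 1.2 Best previous results

- **Wang, Liu and Shroff [1, Theorem 5].** Let $\mathcal A=\{A:|A|\le c\}$ with $c$ constant, $\mathcal D=\{D:|D|\le k\}$, $B_a=B_d$, and $C_d$ additive. The defender's equilibrium strategy is computable in polynomial time if and only if the defender oracle is. They also prove the "if" direction for $\mathcal A=\mathcal D=2^{[n]}$ and $B_a=B_d$.
- **Additive general-sum games.** Korzhyk, Conitzer and Parr [2] compute a Nash equilibrium when both players have cardinality budgets. Xu [3] proves the oracle equivalence for $c=1$ and arbitrary $\mathcal D$.
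- **Wang and Shroff [4].** For constant $c$ and arbitrary $\mathcal D$, they obtain the equivalence for zero-sum non-additive games and for strong Stackelberg equilibria. They also obtain it for Nash equilibria of additive general-sum games with multiple attacker resources. Nash equilibrium in non-additive general-sum games is the case missing from their table of results.
- **Low-rank games.** The rank of a bimatrix game is the rank of the sum of its payoff matrices. Rank one is polynomial [5], also over explicitly described polytopes [6]. Fixed rank has an FPTAS [6, 7]. Rank three is PPAD-hard, by Mehta [8], who left rank two open.

### 1.3 New results

The *mismatch* of a game is
$$\min_{\lambda>0}|\{U\in S:\beta_U\ne\lambda\alpha_U\}|.$$
The games of [1] have mismatch zero. An optimal $\lambda$ is found by trying $1$ and the positive ratios $\beta_U/\alpha_U$. When discussing mismatch, we rescale $u_a$ so that $\lambda=1$.

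A *sector game* comes with a partition $T_1,\dots,T_m$ of the targets into sectors, an integer $b\ge1$, and rationals $\lambda_j>0$. One of the players, either one, must satisfy two conditions.

1. For some families $\mathcal X_j\subseteq2^{T_j}$ containing $\emptyset$, this player's strategies are exactly the sets $X$ that meet at most $b$ sectors and have $X\cap T_j\in\mathcal X_j$ for all $j$.
2. Every $U$ at which $\alpha$, $\beta$ or this player's cost vector is nonzero lies inside one sector. Moreover, $\beta_U=\lambda_j\alpha_U$ for $U\subseteq T_j$.

The other player's family and costs are arbitrary. For example, the attacker may strike any $b$ of $m$ subnetworks, with synergies inside each, while the players weigh the subnetworks differently. Sector games can have unbounded mismatch.

**Theorem 1.** *On any class of regular arenas, the following tasks are equivalent under polynomial-time Turing reductions that keep the arena fixed.*

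*(a) Evaluating both oracles.*

*(b) Computing a defender equilibrium strategy in games with $B_a=B_d$ and additive $C_d$.*

*(c) Computing an exact Nash equilibrium in every game of mismatch at most one and in every sector game.*

*Solving (c) from (a) does not require regularity.*

For constant $c$, the attacker oracle is enumeration. So Theorem 1 contains the main theorem of [1], whose arenas are regular for $c,k\ge1$. Singleton sectors cover the problem of finding one equilibrium in the additive games of [2, 3, 4].

The attacker oracle cannot be omitted for unbounded attacks. Take $c=n$, $k=1$, and let $S$ consist of all singletons and pairs. The defender oracle is trivial, but the attacker oracle includes Max-Cut, so (b) is NP-hard.

**Theorem 2.** *Finding a Nash equilibrium is PPAD-complete under all of the following restrictions together:*

- *$c=2$ and $k=1$, so both oracles are trivial;*
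- *both costs are additive, with a positive cost for each target;*
- *$B_a$ and $B_d$ are quadratic, with positive singleton coefficients and nonnegative pair coefficients;*
- *$B_a$ and $B_d$ have the same coefficients except at two singletons.*

Thus "mismatch at most one" in Theorem 1 cannot be replaced by "at most two", unless PPAD ⊆ FP. Under the same assumption, the efficient algorithm for different benefit functions asked for in [1] does not exist.

**Theorem 3.**

*(a) For mismatch $r$ and any integer $N\ge1$, a $(2\|\alpha-\beta\|_1/N)$-Nash equilibrium can be computed from the oracles in time $(N+1)^r\cdot\mathrm{poly}$.*

*(b) If any number of singleton coefficients may differ in Theorem 2, then finding an $n^{-C}$-Nash equilibrium is PPAD-hard for some constant $C$. The payoffs are bounded by an absolute constant.*

In the games of Theorem 2, add $C_d(D)$ to the attacker's payoff and $C_a(A)$ to the defender's. This preserves equilibria and gives rank at most two. Hence **rank-two bimatrix games are PPAD-complete**. I recall that this consequence was announced by X. Chen and D. Paparas. I know of no published proof, but claim no priority for it. To my knowledge, Theorems 1–3 are new.

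**Credit for methods.** The coordinates in (1) come from [1]. Rescaling a security game to a zero-sum game goes back to [9]. Bisection over zero-sum games comes from [5], and the grid in Theorem 3(a) follows [7]. Evaluating a circuit by a linear program and closing the loop with a low-rank perturbation is Mehta's idea [8]. Her circuits add variables, whereas an attack on two targets can read only one variable and write one. We therefore construct hard fixed-point circuits without addition and realize them by pairwise synergies.

## 2. Two tools

In this section, $P$ and $Q$ are any $0/1$ polytopes with linear optimization oracles. The function $L(x,y)$ is rational and affine in each argument. The $x$-player maximizes.

We use these results from [10].

- A rational polyhedron whose defining inequalities each have polynomial bit length has vertices of polynomial bit length, and conversely for polytopes (Lemma 6.2.4).
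- For such polyhedra, exact optimization and separation are polynomially equivalent (Theorem 6.4.9).
- With either oracle, a rational point of such a polytope can be written as a convex combination of vertices in polynomial time (Theorem 6.5.11).
- A convex function on $\mathbb R^d$ given by an evaluation oracle can be weakly minimized over a box in polynomial time (Theorem 4.3.13).

**Lemma 4.** *One can minimize $\max_{x\in P}L(x,y)$ over $y\in Q$ in polynomial time, also under additional explicit linear constraints. The symmetric statement holds for $x$. In particular, one can compute a saddle point.*

*Proof.* The epigraph is described by $y\in Q$ and the inequalities $z\ge L(x,y)$ for the vertices $x$ of $P$. These have polynomial bit length. The oracle for $Q$ separates the first condition, and the oracle for $P$ separates the others. ∎

In a security game, the singleton coordinates of a vertex identify its pure strategy. It therefore suffices to compute equilibria as points $(x,y)$.

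**Lemma 5.** *Let $L_t=L+t\,\mu\cdot x$, where $\mu$ is a rational vector, and let $\psi(t,x,y)$ be a rational affine function. Suppose we have a saddle point of $L_0$ with $\psi\ge0$, and one of $L_T$ with $\psi\le0$, for a rational $T>0$. Then in polynomial time we can find $t\in[0,T]$ and a saddle point $(x,y)$ of $L_t$ with $\psi(t,x,y)=0$.*

*Proof.* Put $\underline L(x)=\min_{y\in Q}L(x,y)$. For real $t$, the value of $L_t$ is
$$v(t)=\max_{x\in P}\big(\underline L(x)+t\,\mu\cdot x\big).$$
The polyhedron $\{(x,z):x\in P,\ z\le\underline L(x)\}$ has vertices of polynomial bit length. So $v$ is a maximum of finitely many lines with coefficients of polynomial bit length. We can therefore compute an integer $M$, of polynomial bit length, that bounds the denominators of all breakpoints of $v$.

Bisect using Lemma 4. Maintain $t_1<t_2$ and saddle points $(x_1,y_1)$ and $(x_2,y_2)$ at these parameters, with $\psi\ge0$ at the first and $\psi\le0$ at the second. Stop when $t_2-t_1<M^{-2}$.

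The interval $[t_1,t_2]$ now contains at most one rational with denominator at most $M$. Find it by continued fractions and call it $\tau$. If there is none, set $\tau=t_1$. No other point of the interval is a breakpoint. Compute a minimax strategy $y_\tau$ of $L_\tau$, and consider the polygonal path
$$(t_1,x_1,y_1)\to(\tau,x_1,y_\tau)\to(\tau,x_2,y_\tau)\to(t_2,x_2,y_2).$$
We claim that it consists of saddle points.

Suppose $t_i\ne\tau$. The line $t\mapsto\underline L(x_i)+t\,\mu\cdot x_i$ lies below $v$ and touches it at $t_i$, where $v$ is differentiable. It therefore equals $v$ between $t_i$ and $\tau$, so $x_i$ is maximin throughout that range.

The function $(t,y)\mapsto\max_xL_t(x,y)$ is convex. It equals $v(t)$ at $(t_i,y_i)$ and at $(\tau,y_\tau)$, and $v$ is affine between $t_i$ and $\tau$. So it is at most $v(t)$ on the segment joining these points, and $y$ is minimax along that segment.

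Both conclusions also hold if $t_i=\tau$. This proves the claim for the outer segments. It holds for the middle segment because the maximin strategies of $L_\tau$ form a convex set.

Finally, $\psi$ is affine on each segment, nonnegative at the start and nonpositive at the end. Solving one linear equation gives a zero. ∎

## 3. Proofs of Theorems 1 and 3(a)

Put
$$L(x,y)=\sum_U\beta_Ux_Uy_U-g\cdot x+h\cdot y.$$
Then $u_d+L$ does not depend on $y$. If $\alpha=\beta$, then also $u_a-L$ does not depend on $x$, and the equilibria are exactly the saddle points of $L$.

Task (c) includes task (b). We show that (a) solves (c) and that (b) solves (a).

### 3.1 Solving games of mismatch one

Suppose $\alpha$ and $\beta$ agree outside one set $W\in S$. Apply Lemma 5 with
$$L_t=L+t(\alpha_W-\beta_W)x_W,\qquad T=1,\qquad\psi=y_W-t.$$
The sign conditions hold because $0\le y_W\le1$.

At the resulting saddle point we have $t=y_W$, so $L_t(\cdot,y)-u_a(\cdot,y)$ is constant. The function $L_t(x,\cdot)+u_d(x,\cdot)$ is constant too. Hence $(x,y)$ is a Nash equilibrium.

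### 3.2 Solving sector games

We treat the case where the attacker satisfies the sector conditions. The other case follows by replacing $(x,y,\alpha,\beta,g,h)$ with $(y,x,-\beta,-\alpha,h,g)$. This preserves the form (1) and inverts each $\lambda_j$. The proof uses only two properties of the coordinates, and both players have them: the coordinate $U$ of a strategy $X$ depends only on $X\cap U$, and the singleton coordinates determine $X$.

Discard the coordinates $x_U$ for which $U$ meets several sectors, since they do not affect payoffs. Let $x^j$ be the coordinates inside $T_j$. Add a coordinate $z_j=\mathbf 1[X\cap T_j\ne\emptyset]$, and put
$$P_j=\operatorname{conv}\{(x^j(X),z_j(X)):X\in\mathcal X_j\}.$$

We can optimize over $P_j$. For each $i\in T_j$, call the attacker oracle with the given weights on $x^j$, zero weights elsewhere, and a sufficiently large bonus for containing $i$. Intersect the answers with $T_j$. The best of these sets and $\emptyset$ is optimal. Hence we can optimize over $\widehat P=\prod_jP_j$.

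Next we show that the mixed attacks give exactly the polytope
$$\widehat P\cap\Big\{\sum_jz_j\le b\Big\}.\tag{2}$$
Every attack lies in (2). Conversely, represent each block of a point of (2) by a distribution on $\mathcal X_j$. This distribution gives a nonempty set with probability $z_j$. The polytope $\{z\in[0,1]^m:\sum z_j\le b\}$ is integral, so we can draw at most $b$ sectors with marginals $z_j$. In each drawn sector, use its distribution conditioned on being nonempty. This realizes the point. Since (2) has a separation oracle, an explicit decomposition into attacks is computable in polynomial time.

Write $u_a=\sum_j\varphi_j$, where
$$\varphi_j(x^j,y)=\sum_{U\subseteq T_j}(\alpha_Uy_U-g_U)x_U.$$
On $\widehat P\times Q$ define
$$L_t=\sum_j\lambda_j(\varphi_j-tz_j)+h\cdot y,\qquad \psi=\sum_jz_j-b.$$
At $T=1+2\|\alpha\|_1+2\|g\|_1$, every saddle point has $z=0$, so $\psi<0$.

Compute a saddle point at $t=0$. Keep it if $\psi\le0$, and otherwise apply Lemma 5. In both cases we obtain a saddle point with
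$$t\ge0,\qquad\psi\le0,\qquad t\psi=0.$$

The attack lies in (2), so it is feasible. The defender is best responding because $L_t+u_d$ does not depend on $y$.

Since $\widehat P$ is a product and $\lambda_j>0$, each block $(x^j,z_j)$ maximizes $\varphi_j-tz_j$ over $P_j$. Summing over $j$, every feasible $(x',z')$ satisfies
$$u_a(x',y)\le u_a(x,y)+t\Big(\sum_jz'_j-\sum_jz_j\Big)\le u_a(x,y).$$
So we have a Nash equilibrium.

### 3.3 Recovering both oracles from (b)

Scale the query $w$ to be integral, and replace it by
$$2^nw+\sum_i2^{i-1}\mathbf e_{\{i\}},$$
where $\mathbf e_U$ is a unit vector. For either player, and for maximization or minimization, the optimizer is now unique and is optimal for the original query. The optimal value modulo $2^n$ identifies it.

**Attacker oracle.** Fix a target $i$. Let $V_1$ and $V_0$ be the maxima of $w\cdot x(A)$ over attacks with $i\in A$ and $i\notin A$, respectively, where $\max\emptyset=-\infty$. Then $|V_1-V_0|\ge1$. Solve (b) for
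$$\alpha=\beta=2\mathbf e_{\{i\}},\qquad g=\mathbf e_{\{i\}}-w,\qquad h=-\mathbf e_{\{i\}}.$$
The defender's strategy minimizes
$$\max_xL(x,y)=\max\{V_0-y_{\{i\}},\ V_1-1+y_{\{i\}}\}.$$
By regularity, $y_{\{i\}}$ ranges over all of $[0,1]$. The minimum is attained only at $0$ if $V_1>V_0$, and only at $1$ otherwise. Thus $n$ calls determine the optimal attack.

**Defender oracle.** It suffices to compute the integer $\min_{y\in Q}w\cdot y$. Let $y^*$ attain it. Use the attacker oracle to find an attack containing each $U\in S$. Averaging their vectors gives $x^\circ\in P$ with all coordinates positive.

Set $\alpha_U=\beta_U=w_U/x_U^\circ$ and $h=0$. For $g\in\mathbb R^S$, define
$$\Phi(g)=g\cdot x^\circ+\max_{x\in P}\min_{y\in Q}\Big(\sum_U\beta_Ux_Uy_U-g\cdot x\Big).$$
This function is convex. It can be evaluated exactly at rational $g$: task (b) gives a minimax strategy, and the attacker oracle then gives the value of the game.

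Taking $x=x^\circ$ shows that $\Phi(g)\ge w\cdot y^*$ for all $g$. At $g_U=\beta_Uy^*_U$, taking $y=y^*$ shows that $\Phi(g)\le g\cdot x^\circ=w\cdot y^*$.

So $\min\Phi=w\cdot y^*$, and a minimizer lies at distance at least one inside the box $\|g\|_\infty\le\|\beta\|_\infty+1$. Minimize $\Phi$ over this box to accuracy $1/3$ and round. This proves Theorem 1. ∎

### 3.4 Proof of Theorem 3(a)

Let $J=\{U:\alpha_U\ne\beta_U\}$ and $\Delta=\|\alpha-\beta\|_1$. For each $\theta\in\{0,1/N,\dots,1\}^J$, put
$$L^\theta=L+\sum_{U\in J}(\alpha_U-\beta_U)\theta_Ux_U,$$
$$Q_\theta=\{y\in Q:|y_U-\theta_U|\le1/N\text{ for all }U\in J\}.$$
For $y\in Q_\theta$, the attacker's regrets under $u_a$ and under $L^\theta$ differ by at most $\Delta/N$. The defender's regrets under $u_d$ and under $-L^\theta$ are equal.

The sum of the two regrets in the zero-sum game $L^\theta$ is
$$\max_{x'\in P}L^\theta(x',y)-\min_{y'\in Q}L^\theta(x,y').$$
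Lemma 4 minimizes this over $P\times Q_\theta$ whenever $Q_\theta$ is nonempty. An exact equilibrium of the original game lies in some $P\times Q_\theta$, so one of these minima is at most $\Delta/N$. The corresponding minimizer is a $(2\Delta/N)$-Nash equilibrium. ∎

## 4. Simulating circuits by security games

An *addition-free circuit* is an acyclic circuit with inputs $\xi_1,\dots,\xi_r$, rational constants, and gates
$$z\mapsto a-z,\qquad z\mapsto a-2z,\qquad(z,z')\mapsto\max(-z,-z'),\qquad a\in\mathbb Q.$$
With constant overhead, these gates give negation, doubling, shifts by constants, $\min$, $\max$, absolute value, and truncation $[z]=\min(1,\max(0,z))$. We may assume that a binary gate has distinct predecessors.

A profile is *$\varepsilon$-well-supported* if every pure strategy played with positive probability is within $\varepsilon$ of a best response. Exact equilibria have this property for every $\varepsilon\ge0$.

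**Lemma 6.** *Let an addition-free circuit compute $F:[0,1]^r\to[0,1]^r$, and let $\zeta\in(0,1]$ be rational. In polynomial time one can construct a game and an $\varepsilon>0$ with these properties.*

1. *The game is as in Theorem 2, except that $r$ singleton coefficients differ. Its payoffs are bounded by an absolute constant.*
2. *Every $\varepsilon$-well-supported profile yields, in polynomial time, a point $\xi\in[0,1]^r$ with $\|F(\xi)-\xi\|_\infty\le\zeta$.*
3. *If $1/\zeta$, the circuit's depth and the magnitudes of its constants are $O(1)$, then $1/\varepsilon$ is polynomial in the number of targets.*

*Proof.* We build a network that evaluates the circuit, and then a game whose equilibria approximately satisfy the network's equations.

**The network.** Each node $v$ has a label $(\ell_v,\pi_v)$. Each arc $e=(u,v)$ has an offset $a_e$. Define
$$\omega_e=\pi_u+\pi_v,\qquad m_e=\omega_e+\ell_v,\qquad b_e=\frac{\omega_e+\ell_u}{m_e}.$$
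The intended equation at $v$ is
$$s_v=\max\Big(\{0\}\cup\{a_e-b_es_u:e=(u,v)\}\Big).\tag{3}$$

Choose an integer $K\ge1$ that bounds the magnitude of every gate value on $[0,1]^r$. We can take $K=\lceil2^{\mathrm{depth}+1}(1+\max|a|)\rceil$.

*Ordinary* nodes have label $(1,7)$. Create one ordinary node $v$ for each gate, including inputs and constants. It will store $K+z_v$, where $z_v$ is the gate's value. Add the following arcs, using new intermediate nodes each time.

| Gate at $v$ | Arcs | Offsets, in order |
|---|---|---|
| constant $a$ | to $v$ from a new ordinary node with no incoming arc | $K+a$ |
| $a-z_u$ | $u\to v$ | $2K+a$ |
| $\max(-z_u,-z_{u'})$ | $u\to v$ and $u'\to v$ | $2K,\ 2K$ |
| $a-2z_u$ | $u\to v'\to v''\to v$ | $K,\ 4K,\ 3K+a$ |
| input $\xi_i$, with $u$ the $i$th output gate | $u\to o_i\to f_i\to f_i'\to v$ | $K+1,\ 1,\ 1,\ K+1$ |

Here $v'$ has label $(10,1)$ and $v''$ has label $(1,1)$. The node $o_i$ is ordinary. Both $f_i$ and $f_i'$ have label $(1,\eta)$, with $\eta\in(0,1)$ fixed below.

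The arcs $u\to v'$ have $b_e=9/18=1/2$, and the arcs $v'\to v''$ have $b_e=12/3=4$. All other arcs have $b_e=1$. On every arc, both $\omega_e+\ell_u$ and $\omega_e+\ell_v$ lie in $[1,18]$.

No two arcs have the same pair of endpoints, so we may regard arcs as two-element sets. Call $(f_i,f_i')$ a *feedback arc*. It is the only arc leaving $f_i$. Deleting the feedback arcs leaves an acyclic graph. Let $d(v)$ be the length of a longest path ending at $v$ in that graph, and put $d=\max_vd(v)=O(\mathrm{depth}+1)$.

**Approximate solutions give approximate fixed points.** Put $\delta=5^{-d}\zeta$. Suppose $s\ge0$ satisfies every equation (3) to within $\delta$. Define $\xi_i=\min(1,s_{f_i})$.

Set $s^*_{f_i'}=1-\xi_i$. This is the right side of (3) at $f'_i$, evaluated at $s$. Define $s^*$ at all other nodes by solving (3) exactly in topological order.

The table gives $s^*_v=K+z_v(\xi)\in[0,2K]$ at every gate. For example, the fourth row gives
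$$s^*_{v'}=K-s^*_u/2\ge0,\qquad s^*_{v''}=2s^*_u,\qquad s^*_v=K+a-2z_u.$$
The last row gives $s^*_{o_i}=1-F_i(\xi)$ and $s^*_{f_i}=F_i(\xi)$.

Since $b_e\le4$, induction gives $|s_v-s^*_v|\le5^{d(v)}\delta$. Thus $|s_{f_i}-F_i(\xi)|\le\zeta$. Since $F_i(\xi)\le1$, also $|\xi_i-F_i(\xi)|\le\zeta$.

**The game.** Let $H$ be the least integer that is at least $100$, the number of nodes, the number of arcs, and every $|a_e|$. Put
$$\kappa_v=H^{-3(d(v)+1)},\qquad\eta=H^{-3(d+2)},\qquad\sigma=\eta\delta H^{-3},\qquad\varepsilon=\sigma\delta/2.$$
These numbers have polynomial bit length, and property 3 holds. Also $\varepsilon<\eta\le H^{-3}\kappa_v$ for every $v$.

The targets are the nodes. Attacking $v$ costs $\ell_v+\pi_v$, and covering $v$ costs $\kappa_v$. Give each arc the synergy
$$w_e=\omega_e+\sigma m_ea_e.$$
We have $|w_e-\omega_e|\le18\sigma H\le\eta$ and $\omega_e\ge2\eta$, so $w_e>0$. The benefits are
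$$B_a(X)=\sum_{v\in X}\ell_v+\sum_{e\subseteq X}w_e,\qquad B_d(X)=\sum_{v\in X}\ell'_v+\sum_{e\subseteq X}w_e,$$
where $\ell'_{f_i}=\eta$ and $\ell'_v=\ell_v$ at all other nodes. With $c=2$ and $k=1$, property 1 holds.

**Its equilibria.** Fix an $\varepsilon$-well-supported profile. Let $q_v$ be the probability of covering $v$, and put $s_v=q_v/\sigma$. It remains to prove that $s$ satisfies (3) to within $\delta$.

The empty attack pays $0$. A nonempty attack $A$ that is not an arc pays at most $-\sum_{v\in A}\pi_v\le-\eta<-\varepsilon$, so it is not played. Let $p_e$ be the probability of attacking the arc $e=(u,v)$. At most one target is covered, so this attack pays
$$\begin{aligned}
R_e&=w_e(1-q_u-q_v)-\omega_e-\ell_uq_u-\ell_vq_v\\
&=\sigma m_e\big(a_e(1-q_u-q_v)-b_es_u-s_v\big).
\end{aligned}\tag{4}$$
In particular, $R_e\le18\sigma H-q_u-q_v$. Every played arc has $R_e\ge-\varepsilon$.

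The defender's gain from covering $v$ instead of nothing is
$$G_v=\sum_{e\ni v}(w_e+\ell'_v)p_e-\kappa_v.$$
Each coefficient $w_e+\ell'_v$ lies in $(0,19]$. It is at least $1$ when $v$ is the head of $e$: either $\ell'_v\ge1$, or $v=f_i$ and $w_e\ge7$. It is at most $4\eta$ when $v=f_i$ and $e$ is the feedback arc. If $q_v>0$, then $G_v\ge-\varepsilon$.

*Step 1: the defender sometimes covers nothing.* If $q_v>0$, then $G_v>-\kappa_v$, so some arc at $v$ is played. Its payoff is at least $-\varepsilon$, which gives
$$q_v\le19\sigma H.\tag{5}$$
Hence $\sum_vq_v\le19\sigma H^2<1$. The empty defence is played, so $G_v\le\varepsilon$ for all $v$.

*Step 2: the attacker sometimes attacks nothing.* For an arc $e$ with head $v$, Step 1 gives
$$p_e\le\kappa_v+\varepsilon\le2\kappa_v.\tag{6}$$
Hence $\sum_ep_e\le2H^{-2}<1$. The empty attack is played, so $R_e\le\varepsilon$ for all arcs.

*Step 3: if $q_v>0$, some arc entering $v$ is played.* We bound the contribution to $G_v$ of the arcs leaving $v$. If $v=f_i$, it is at most $4\eta\le\kappa_v/2$. Otherwise the heads of these arcs have depth at least $d(v)+1$, and (6) bounds the contribution by
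$$H\cdot19\cdot2H^{-3}\kappa_v\le\kappa_v/2.$$
Since $G_v\ge-\varepsilon>-\kappa_v/2$, an entering arc must also be played.

*Step 4: the equations hold.* By (5), $|a_e|(q_u+q_v)\le38\sigma H^2\le\delta/2$. Also $\varepsilon/(\sigma m_e)\le\delta/2$. So (4) and Step 2 give
$$a_e-b_es_u\le s_v+\delta\qquad\text{for every arc }e=(u,v).$$
If $s_v>0$, Step 3 gives an entering arc with $R_e\ge-\varepsilon$. For this arc,
$$a_e-b_es_u\ge s_v-\delta.$$
Together these prove (3) to within $\delta$. ∎

## 5. Hard fixed points without addition

We use the following PPAD-complete problem of Chen and Deng [11], in the form stated in [8, §2.2].

> **2D-Brouwer.** A Boolean circuit defines a colouring $\chi:\{0,\dots,N-1\}^2\to\{0,1,2\}$, where $N\ge2$ is a power of two. Points with $z_2=0$ have colour $2$. Points with $z_1=0<z_2$ have colour $1$. All other boundary points have colour $0$. Find a unit square whose corners have all three colours.

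**Lemma 7.** *From such an instance one can construct, in polynomial time, an addition-free circuit for a map $F:[0,1]^2\to[0,1]^2$ with the following property. Every $\xi$ with $\|F(\xi)-\xi\|_\infty<1/(8N)$ yields a solution in polynomial time.*

*Proof.* Extend $\chi$ to $\mathbb Z^2$ by giving each point the colour of the nearest grid point. A unit square not contained in the grid maps to at most two grid points, so no new solution appears. The boundary conditions give
$$z_i\ge N-1\ \Rightarrow\ \chi(z)\ne i\quad(i=1,2),\qquad\chi(z)=0\ \Rightarrow\ z_1,z_2\ge1.\tag{7}$$

Put $X=2N\xi$. Call $\xi$ *generic* if neither coordinate of $X$ lies in $\frac12\mathbb Z$. Then $X$ lies in a unique unit square and has a unique nearest corner. We define the circuit and first analyse it at generic points.

**Encoding a corner by signs.** Write $2N=2^m$. For a coordinate $j$ and a parity $\nu_j\in\{0,1\}$, compute
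$$Y=N\xi_j+\frac{1+\nu_j}{2}\in(0,2^m)$$
by repeated doubling and one shift. Then compute
$$t_1=Y-2^{m-1},\qquad t_{l+1}=|t_l|-2^{m-l-1}\quad(1\le l<m).$$
Each $t_l$ equals $\pm Y$ plus an integer, and $|t_l|<2^{m-l}$. At a generic point, no $t_l$ is an integer.

The signs of $t_1,\dots,t_m$ determine $\lfloor Y\rfloor$ in polynomial time. Indeed, $|t_m|<1$, so its sign determines $\lfloor t_m\rfloor$. The sign of $t_l$ and the value $\lfloor t_{l+1}\rfloor$ then determine $\lfloor t_l\rfloor$.

Set $z_j=2\lfloor Y\rfloor-\nu_j$. Then $X_j-z_j=2(Y-\lfloor Y\rfloor)-1$. So $z_j$ is the unique integer of parity $\nu_j$ with $|X_j-z_j|<1$, and
$$|t_l|\ge\operatorname{dist}(Y,\mathbb Z)=\frac{1-|X_j-z_j|}{2}.\tag{8}$$
As $\nu$ ranges over $\{0,1\}^2$, the resulting points $z^\nu$ are the four corners of the square containing $X$.

**Reading its colour.** For each $\nu$ and $i\in\{1,2\}$, construct a polynomial-size Boolean circuit that takes the $2m$ signs and decides whether $\chi(z^\nu)=i$. Positive means true.

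Run this circuit on the real numbers $t_l$ themselves. Replace AND, OR and NOT by $\min$, $\max$ and negation, and replace Boolean constants by $\pm1$. Call the output $E_i^\nu$. Every wire carries some $\pm t_l$ or $\pm1$, and its sign is the correct truth value. Define
$$F_i(\xi)=\Big[\,4\max_\nu E_i^\nu\,\Big].$$
This is an addition-free circuit, so $F$ is continuous on the whole square. At generic points it has two properties.

- (i) If $F_i(\xi)>0$, some corner has colour $i$.
- (ii) If the nearest corner has colour $i$, then $F_i(\xi)=1$. This holds because (8) gives $|t_l|>1/4$ for that corner's parities.

**Decoding.** Let $\xi$ be generic with $\|F(\xi)-\xi\|_\infty<1/(8N)$.

If $F_i(\xi)=1$, then $X_i>2N-1/4$. By (7), no corner has colour $i$, which contradicts (i). So $F_1(\xi),F_2(\xi)<1$. By (ii), the nearest corner has colour $0$.

Now (7) gives $X_1,X_2>1/2$. Thus $\xi_i>1/(4N)$ and $F_i(\xi)>0$ for both $i$. By (i), colours $1$ and $2$ also occur, so the square is a solution.

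Finally, generic points are dense, and the inequality $\|F(\xi)-\xi\|_\infty<1/(8N)$ defines a relatively open set. So for any $\xi$ satisfying it, one of the at most four closed unit squares containing $2N\xi$ is a solution. We check them all. ∎

**Proof of Theorem 2.** Apply Lemma 6 to the circuit of Lemma 7, with $r=2$ and $\zeta=1/(16N)$. Every equilibrium of the resulting game yields a solution of 2D-Brouwer. Membership in PPAD holds because the game is a bimatrix game of polynomial size [12]. ∎

**Proof of Theorem 3(b).** We reduce from the PPAD-complete problem Pure-Circuit [13]. Each variable is the output of exactly one gate, and cycles are allowed. One must assign values in $\{0,1,\bot\}$ so that two kinds of gates are satisfied.

- NOR: the output is $1$ if both inputs are $0$, and is $0$ if either input is $1$.
- PURIFY: at least one of the two outputs is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

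Use one coordinate per variable. For a NOR gate with inputs $u,v$ and output $w$, put
$$F_w=[3/2-2\max(\xi_u,\xi_v)].$$
For a PURIFY gate with input $u$ and outputs $v,w$, put
$$F_v=[4\xi_u-1],\qquad F_w=[4\xi_u-2].$$

Suppose $\|F(\xi)-\xi\|_\infty\le1/8$. Decode $[0,1/8]$ as $0$, decode $[7/8,1]$ as $1$, and decode all other values as $\bot$. Whenever $F_v\in\{0,1\}$, the variable $v$ decodes to that value. Substitution verifies the NOR conditions and the copying condition of PURIFY. The remaining condition holds because $F_v=1$ when $\xi_u\ge1/2$, and $F_w=0$ when $\xi_u\le1/2$.

The circuit for $F$ has constant depth and bounded constants. So Lemma 6 gives hardness of $\varepsilon$-well-supported equilibrium with inverse-polynomial $\varepsilon$. For bounded payoffs, this problem reduces to finding an approximate Nash equilibrium with polynomially smaller error [12]. ∎

## 6. Two extensions of the hardness result

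**All larger budgets.** Nash equilibrium is PPAD-complete for every fixed $c\ge2$ and $k\ge1$, with the real-valued costs allowed in [1]. Add a large surcharge to attacks of size at least three. Add $k-1$ dummy targets that have no benefit, a positive attack cost, and a large negative covering cost. In every equilibrium, all dummies are covered, none is attacked, and attacks have size at most two. What remains is the game of Theorem 2.

In contrast, for $c=1$ with positive singleton values, the game is a sector game and Theorem 1 applies.

**The model of Wang and Shroff.** The model of [4] has no explicit costs. It allows arbitrary $\mathcal D$, and each payoff is a function of $A\setminus D$ plus a function of $A\cap D$. We convert the games from the proof of Theorem 3(b), in which the network depth $d$ is constant.

Write the additive attack cost as $C_a(A\setminus D)+C_a(A\cap D)$. Remove the covering costs, add new targets $Z=\{z_0,\dots,z_d\}$, and take $c=d+3$. The defences are $Z$ and the sets $\{v\}\cup(Z\setminus\{z_{d(v)}\})$. An attack on $z_j$ pays the attacker $M$ if $z_j$ is covered and $M+1$ otherwise. In the latter case the defender loses $H^{-3(j+1)}$.

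For large $M$, every attack not containing $Z$ is strictly dominated by $Z$. On the remaining attacks, the payoffs are the original ones, apart from a term in the attacker's payoff that depends only on $D$. Thus the case missing from the table in [4] is PPAD-complete, even with constant $c$ and an explicit list of defences.

## References

1. S. Wang, F. Liu, N. Shroff. Non-additive security games. AAAI 2017. arXiv:1603.00749.
2. D. Korzhyk, V. Conitzer, R. Parr. Security games with multiple attacker resources. IJCAI 2011.
3. H. Xu. The mysteries of security games: equilibrium computation becomes combinatorial algorithm design. EC 2016. arXiv:1603.02377.
4. S. Wang, N. Shroff. Security game with non-additive utilities and multiple attacker resources. 2017. arXiv:1701.08644.
5. B. Adsul, J. Garg, R. Mehta, M. Sohoni, B. von Stengel. Fast algorithms for rank-1 bimatrix games. *Operations Research*, 2021. Earlier version by the first four authors: arXiv:1010.3083.
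6. J. Garg, A. X. Jiang, R. Mehta. Bilinear games: polynomial time algorithms for rank based subclasses. WINE 2011. arXiv:1109.6182.
7. R. Kannan, T. Theobald. Games of fixed rank: a hierarchy of bimatrix games. *Economic Theory*, 2010.
8. R. Mehta. Constant rank bimatrix games are PPAD-hard. STOC 2014. arXiv:1402.3350.
9. D. Korzhyk, Z. Yin, C. Kiekintveld, V. Conitzer, M. Tambe. Stackelberg vs. Nash in security games. *JAIR* 41, 2011.
10. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
11. X. Chen, X. Deng. On the complexity of 2D discrete fixed point problem. *Theoretical Computer Science*, 2009.
12. X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *JACM*, 2009.
13. A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. arXiv:2209.15149.
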